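# Global regularity for a two-dimensional nonisothermal Navier–Stokes–Cahn–Hilliard system with Fourier's law and singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonisothermal two-phase flow model of Eleuteri, Rocca and Schimperna on the two-dimensional torus. Global strong solutions were known for heat conductivities $1+\theta^q$ with $q\ge2$, potentials of polynomial growth and regular data. We prove global regularity for every $q\ge0$, including constant conductivity, and we also allow singular potentials such as the logarithmic one. Data of finite energy and entropy give solutions that are strong at all positive times. The main bound is uniform for large times and depends on the data only through the energy and the mass.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ we consider

$$
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla \mathsf p=\Delta u-\operatorname{div}(\nabla\varphi\otimes\nabla\varphi),\qquad \operatorname{div}u=0,\\
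&\varphi_t+u\cdot\nabla\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi)-\theta,\\
&\theta_t+u\cdot\nabla\theta+\theta(\varphi_t+u\cdot\nabla\varphi)-\operatorname{div}(\kappa(\theta)\nabla\theta)=|\nabla u|^2+|\nabla\mu|^2 .
\end{aligned}\tag{1.1}
$$

The total energy is $\mathcal E=\int\big(\tfrac12|u|^2+\tfrac12|\nabla\varphi|^2+F(\varphi)+\theta\big)$. We write $\|\cdot\|_p$ for the $L^p(\mathbb T^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\bar f$ for the spatial mean.

### Previous results

The model was introduced in [1], where weak solutions were constructed in three dimensions. On $\mathbb T^2$, Eleuteri, Rocca and Schimperna [2] obtained global strong solutions. They assumed $\kappa=1+\theta^q$ with $q\ge2$, a potential of polynomial growth, and data in $H^1\times H^3\times H^1$ with $\inf\theta_0>0$. They explicitly left open the logarithmic potential.

Eleuteri, Gatti and Schimperna [3] proved further regularity, uniqueness in a smaller class, and the existence of a global attractor. They also require $q\ge2$ and polynomial growth.

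For $0\le q\le2$ and regular potentials, Lasarzik [4] constructed measure-valued and dissipative solutions and proved weak–strong uniqueness. In these formulations the temperature equation is replaced by energy and entropy inequalities. For systems without fluid, see [5] and the recent local and near-equilibrium theory in [6].

To our knowledge, no global strong solutions of (1.1) for large data were known when $q<2$, or when $F$ is singular.

### The result

We assume:

**(K)** $\kappa\in C([0,\infty))$ and $\kappa_0(1+\theta)^q\le\kappa(\theta)\le\kappa_1(1+\theta)^q$, with $q\ge0$ and $\kappa_0,\kappa_1>0$.

Put $K(\theta)=\int_0^\theta\kappa$. The potential $F\in C^2(I)$ is bounded below, satisfies $F''\ge-\lambda$ for some $\lambda\geq0$, and is of one of two types:

**(R)** $I=\mathbb R$ and $|F(\xi)|+|F'(\xi)|+|F''(\xi)|\le c_F(1+|\xi|)^{p_0}$.

**(S)** $I=(-1,1)$, $F\in C^\infty(I)$, $F'(\xi)\to\pm\infty$ as $\xi\to\pm1$, $|F'(\xi)|\le c_F(1-|\xi|)^{-p_0}$, and $F''\le c_Fe^{c_F|F'|}$.

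Class (R) contains all potentials of [2]. Class (S) contains
$$a\big[(1+\xi)\log(1+\xi)+(1-\xi)\log(1-\xi)\big]-b\xi^2,\qquad a>0,\ b\in\mathbb R .$$

A *smooth solution* is a $C^\infty$ solution with $\varphi\in I$ and $\theta>0$ everywhere. A *strong solution* on a compact time interval satisfies (1.1) in distributions, with conduction term $\Delta K(\theta)$. It has $\varphi\in I$ and $\theta>0$ almost everywhere, and, with time spaces written first,

$$
\begin{gathered}
u\in H^1L^2\cap L^\infty H^1\cap L^2H^2,\qquad \mu\in L^\infty H^1\cap L^2H^3,\\
\varphi\in W^{1,\infty}H^{-1}\cap H^1H^1\cap L^\infty H^2,\qquad F'(\varphi)\in L^\infty L^2,\\
\theta\in H^1H^{-1}\cap L^\infty L^{q+2}\cap L^2H^1,\qquad K(\theta)\in L^2H^1 .
\end{gathered}\tag{1.2}
$$

In case (R) we also require $\varphi\in L^2H^3$ and $\mu\in H^1H^{-1}$, so that all the regularity asserted in [2] is included.

**Theorem.** *Assume (K), and either (R) or (S).*

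**(a)** *Let $F\in C^\infty(I)$ and $\kappa\in C^\infty(0,\infty)$. All smooth data with $\operatorname{div}u_0=0$, $\varphi_0\in I$ and $\theta_0>0$ generate a unique smooth solution on $[0,\infty)\times\mathbb T^2$.*

**(b)** *Let $u_0\in L^2$ be divergence free, let $\varphi_0\in H^1$, let $\varphi_0\in I$ and $\theta_0>0$ a.e., and let $F(\varphi_0),\theta_0,\log\theta_0\in L^1$. There is a global solution that is strong on every $[t_0,T]\subset(0,\infty)$ and conserves $\mathcal E$. It attains the data strongly in $L^2\times H^1\times L^1$ as $t\downarrow0$.*

**(c)** *Suppose in addition that $u_0\in H^1$, $\varphi_0\in H^2$, $\varphi_0(\mathbb T^2)\subset I$, $\theta_0\in L^{q+2}$ and $\Delta\varphi_0+\theta_0\in H^1$. Then this solution is strong on every $[0,T]$, and*
$$X:=\|\nabla u\|^2+\|\nabla\mu\|^2+\int\theta^{q+2}\in L^\infty(0,\infty).$$

**(d)** *All these solutions satisfy, for a.e. $t>0$,*
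$$
X(t)\le\begin{cases}C\big(1+t^{-1}\log(e+t^{-1})\big),&q\le1,\\ C(1+t^{-1})^{C},&q>1,\end{cases}\tag{1.3}
$$
*where $C$ depends only on $F$, $\kappa$, $\bar\varphi_0$ and an upper bound for the initial energy.*

The main theorem of [2] is a special case of (c). The new features are the range $0\le q<2$, singular potentials for every $q$, finite-energy data, and the bound (1.3). Uniqueness is claimed only among smooth solutions.

### Method

For $q\ge2$, the energy and entropy estimates give $\nabla\mu\in L^2L^2$, and the proof in [2] rests on this bound. That derivation fails for $q<2$.

Section 3 refines the higher-order estimate of [2] without using this bound. For $q<1$ it exploits the fact that $\theta\ge0$ makes $\varphi$, after truncation if necessary, almost superharmonic at small scales.

For $q\le1$ the resulting inequality is scale critical. Section 4 shows that growth of the higher-order norm forces a bounded, rescaled entropy to increase at every time scale. This is impossible across sufficiently many scales. Sections 5 and 6 construct the solutions.

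## 2. Preliminaries

In Sections 2–4 the coefficients are smooth and we fix a smooth solution on $[0,T)$. We normalize $F\ge0$. Constants $c,C>0$ depend only on the constants in the assumptions (and on $F$ in case (S)), on $\bar\varphi_0$, and on an upper bound for $\mathcal E(0)$.

Set $\partial_t^u=\partial_t+u\cdot\nabla$ and
$$m=\Delta\mu,\qquad g=|\nabla u|^2+|\nabla\mu|^2,\qquad k=(1+\theta)^{q+1},$$
$$A=\|\nabla\mu\|^2,\quad U=\|\nabla u\|^2,\quad D_\mu=\|\nabla m\|^2+\int\theta m^2,\quad D_u=\|\Delta u\|^2,\quad D_\theta=\|k\|_{H^1}^2 .$$

The temperature equation gives
$$
\partial_t^u(\log\theta+\varphi)=\frac{\Delta K(\theta)+g}{\theta},\qquad \frac d{dt}\int\theta=A+U-\int\theta m.\tag{2.1}
$$
Up to a gradient, the capillary force equals $(\mu-\bar\mu+\theta)\nabla\varphi$. Testing the three evolution equations by $u$, $\mu+\theta$ and $1$ shows that $\mathcal E$ is constant. The mean $\bar\varphi$ is constant too. Hence
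$$\|u\|+\|\varphi\|_{H^1}+\|\theta\|_1\le C.\tag{2.2}$$

Integration by parts and the Ladyzhenskaya and Agmon inequalities give
$$
\begin{gathered}
\|m\|^2\le (AD_\mu)^{1/2},\qquad \|\nabla\mu\|_4^2\le CA^{3/4}D_\mu^{1/4},\qquad \|\nabla\mu\|_\infty\le C(AD_\mu)^{1/4},\\
U^2\le CD_u,\qquad \|\nabla u\|_4^2\le C(UD_u)^{1/2}\le CD_u^{3/4},\qquad \|\nabla\varphi\|_4^2\le C\|\Delta\varphi\| .
\end{gathered}\tag{2.3}
$$

We use the Gagliardo–Nirenberg inequality
$$\int|f|^{p}\le C\|f\|_{H^1}^{p-p_1}\int|f|^{p_1},\qquad 0<p_1\le p<\infty .$$
The case $p_1<1$ follows from the case $p_1=1$ and Hölder's inequality. With (2.2) it yields, for $a\ge1/2$ and $p\ge1$,
$$
\int(1+\theta)^p\le C\big(1+\|\nabla(1+\theta)^a\|\big)^{(p-1)/a}.\tag{2.4}
$$
Here the $L^2$ part of the $H^1$ norm is removed by first taking $p=2a$. In particular,
$$
1\le D_\theta\le C(1+\|\nabla k\|^2),\qquad \int(1+\theta)^p\le CD_\theta^{\frac{p-1}{2q+2}} .\tag{2.5}
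$$

We also have
$$
\|\Delta\varphi\|\le C(1+A^{1/4}+\|\theta\|),\qquad \|\mu\|_{H^1}\le C(1+A^{1/2}).\tag{2.6}
$$
For the first bound, test the formula for $\mu$ by $-\Delta\varphi$ and use $F''\ge-\lambda$. For the second, it suffices to bound $\bar\mu=\int(F'(\varphi)-\theta)$. In case (R) this follows from (2.2). In case (S), test by $\varphi-\bar\varphi$ to get $\int F'(\varphi)(\varphi-\bar\varphi)\le C(1+A^{1/2})$. Then use the usual inequality $F'(\xi)(\xi-\bar\varphi)\ge c|F'(\xi)|-C$, as in [11].

Let $P_n$ be the projection onto Fourier modes of modulus at most $n\ge1$. For $n'\ge2n$, Plancherel's identity and Cauchy–Schwarz give
$$
\begin{gathered}
\|P_nf\|\le Cn\|f\|_1,\qquad \|P_nf\|_\infty\le Cn\|f\|,\qquad \|f-P_nf\|\le Cn^{-1}\|\nabla f\|,\\
\|(P_{n'}-P_n)f\|_\infty\le C\sqrt{\log(n'/n)}\,\|\nabla f\|,\qquad \|f-P_nf\|_\infty\le Cn^{-1}\|\Delta f\| .
\end{gathered}\tag{2.7}
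$$
We use these in the manner of Brezis and Gallouet [7]. Finally, the following inequality from [8] transfers to the torus by a cutoff:
$$
\|f\|_p\le C\sqrt p\,\|f\|^{2/p}\|f\|_{H^1}^{1-2/p},\qquad 2\le p<\infty,\tag{2.8}
$$
with $C$ independent of $p$.

## 3. A differential inequality

Let $\sigma=1$ if (S) holds and $q<1$, and let $\sigma=0$ otherwise. Define
$$
w=\theta e^{\sigma\varphi},\qquad \Theta=\int\Big(\frac{w^2}2+\frac{w^{q+2}}{q+2}\Big),\qquad D=D_\mu+D_\theta+D_u+A^2 .
$$
The functions $w$ and $\theta$ are comparable. By (2.3), (2.5) and interpolation with $L^1$,
$$
(A+U+\Theta)^2\le CD,\qquad \|\theta\|\le C\Theta^{1/(2q+2)}.\tag{3.1}
$$

In this section $N$ is a large number, $\ell=\log N$, and we work at a time when
$$A+U+\Theta\le N.\tag{3.2}$$
Constants do not depend on $N$.

We call a quantity *negligible*, and denote it by $\mathcal R$, if it is bounded by $CN^{-\varepsilon_0}(D+N^2)$ for some $\varepsilon_0=\varepsilon_0(q)>0$. By Young's inequality,
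$$N^bD^a\ \text{ is negligible if }\ 0\le a\le1\ \text{ and }\ 2a+b<2.\tag{3.3}$$
The quantities $\ell^2\mathcal R$ and $(D\mathcal R)^{1/2}$ are also negligible.

**Lemma 1.** *Let $q<1$, and fix $\gamma=\gamma(q)\in(\frac14,\frac1{2q+2})$. Put $\eta=\ell^{-1/2}$ in case (R) and $\eta=\ell^{-1}$ in case (S). Then*
$$\|\nabla\varphi\|_4^2\le C(\eta\|\theta\|+N^\gamma).\tag{3.4}$$
*In case (R), moreover,*
$$\int(1+\theta)k^2\le C\eta D_\theta+\mathcal R.\tag{3.5}$$

*Proof.* **Step 1: small local mass.** In case (R), put $\phi=\varphi$, $\nu=\theta$ and $f=F'(\varphi)-\mu$.

In case (S), choose a smooth, concave, nondecreasing function $\Psi$ that is the identity on $(-\infty,1-2\eta]$ and constant on $[1-\eta,\infty)$. Put $\phi=\Psi(\varphi)$ and
$$
\nu=\Psi'(\varphi)\big(\theta+F'(\varphi)_-\big)-\Psi''(\varphi)|\nabla\varphi|^2,\qquad f=\Psi'(\varphi)\big(F'(\varphi)_+-\mu\big).
$$
Note that $\Psi'(\varphi)F'(\varphi)_+\le C\eta^{-p_0}$.

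In both cases, using (2.6),
$$-\Delta\phi=\nu-f,\qquad \nu\ge0,\qquad |\varphi-\phi|\le2\eta,\qquad \|f\|_p\le C_pN^{1/2}\quad(p<\infty).$$
Let $r=N^{-\gamma}$ and $r'=N^{-\gamma'}$, with $\frac14<\gamma'<\gamma$ fixed. Consider balls with any common centre. Hölder's inequality with $p$ large gives
$$\int_{B_{r'}}|f|\le CN^{1/2}(r')^{2-2/p}\le C\eta .$$
Let $\chi$ equal $1$ on $B_r$, vanish outside $B_{r'}$, and be harmonic in between. Then
$$\int_{B_r}\nu\le\int\nabla\phi\cdot\nabla\chi+C\eta .$$
In case (R), the integral on the right is at most $C\|\nabla\chi\|\le C\ell^{-1/2}$. In case (S), it equals $2\pi/\log(r'/r)$ times the difference of the means of $\phi$ on the two circles, so it is at most $C\ell^{-1}$. Thus, for every centre,
$$\int_{B_r}(\nu+|\Delta\phi|)\le C\eta.\tag{3.6}$$

**Step 2: proof of (3.4).** Let $j_\rho=|B_\rho|^{-1}1_{B_\rho}$ and $\varphi_\rho=j_\rho*\varphi$. For $\rho<r$ consider
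$$\Gamma(x)=\frac{x}{2\pi|x|^2}\Big(\min\{|x|^2/\rho^2,1\}-\min\{|x|^2/r^2,1\}\Big).$$
This field is the gradient of a function supported in $\overline{B_r}$. It satisfies $\operatorname{div}\Gamma=j_\rho-j_r$ and $|\Gamma|\le C/\rho$. Hence $(j_\rho-j_r)*\nabla\phi=\Gamma*\Delta\phi$ is bounded by $C\eta/\rho$, by (3.6). The divergence theorem gives the same bound for $(j_\rho-j_r)*\nabla(\varphi-\phi)$.

Let $\mathcal M$ be the Hardy–Littlewood maximal function of $|\nabla^2\varphi|$. Since $|\nabla\varphi-\nabla\varphi_\rho|\le C\rho\mathcal M$, we have
$$|\nabla\varphi-\nabla\varphi_r|\le C\min\Big\{r\mathcal M,\ \inf_{\rho<r}(\rho\mathcal M+\eta/\rho)\Big\}\le C\sqrt{\eta\mathcal M}.$$
This optimization is Hedberg's device [9]. By the maximal theorem and (2.2),
$$\|\nabla\varphi\|_4^2\le C\eta\|\Delta\varphi\|+C\|\nabla\varphi_r\|_4^2\le C\eta\|\Delta\varphi\|+C/r .$$
Now (2.6) gives (3.4).

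**Step 3: proof of (3.5).** Tile the torus by equal squares $Q$ of side between $r/2$ and $r$. Apply $W^{1,1}(Q)\subset L^2(Q)$ to $(1+\theta)^{q+3/2}$, followed by Cauchy–Schwarz:
$$\int_Q(1+\theta)k^2\le C\int_Q(1+\theta)\ \int_Q\big(|\nabla k|^2+r^{-2}k^2\big).$$
The first factor is at most $C\eta$ by (3.6). Sum over $Q$. The term $r^{-2}\|k\|^2\le CN^{2\gamma}D_\theta^{(2q+1)/(2q+2)}$ is negligible because $\gamma<1/(2q+2)$. ∎

Put $\ell_q=1$ if $q\le1$, and $\ell_q=\ell$ if $q>1$.

**Proposition 2.** *There are $L\ge1$, $N_*\geq e^2$ and $\varepsilon_0>0$ with the following property. Let $Y=A+L(\Theta+U)$. Whenever $N\ge N_*$ and $Y\le N$,*
$$Y'+cD\le C\big(\ell_qA^2+\ell U^2+N^{2-\varepsilon_0}\big).\tag{3.7}$$
*Under the same conditions,*
$$U'+D_u\le\mathcal R\qquad\text{if }q>0,\tag{3.8}$$
$$U'+D_u\le C\ell^{-3/4}D_\theta+\mathcal R,\qquad \Theta'+cD_\theta\le C\ell^{-1/2}D_\mu+CD_u+\mathcal R\qquad\text{if }q=0.\tag{3.9}$$

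*Proof.* We use only (3.2) until $L$ is chosen. For $h\in\{m,k\}$, split $h=P_Nh+(h-P_Nh)$. By (2.7), (2.3) and (3.3),
$$
\Big|\int h|\nabla u|^2\Big|\le C\ell^{1/2}U\|h\|_{H^1}+\mathcal R,\qquad \Big|\int h|\nabla\mu|^2\Big|\le C\ell^{1/2}A\|h\|_{H^1}+\mathcal R.\tag{3.10}
$$

**Velocity.** On $\mathbb T^2$ we have $\int(u\cdot\nabla u)\cdot\Delta u=0$. Therefore
$$U'+D_u\le\|(\mu-\bar\mu+\theta)\nabla\varphi\|^2\le C(A+\|\theta\|_4^2)\|\nabla\varphi\|_4^2 .$$
Since $\|\nabla\varphi\|_4^2\le CN^{1/2}$, the term containing $A$ is negligible. Also $\|\theta\|_4^2\le CD_\theta^{3/(4q+4)}$. This proves (3.8).

If $q=0$, then (3.4) and Ladyzhenskaya's inequality give
$$\|\theta\|_4^2\|\nabla\varphi\|_4^2\le C\eta\|\theta\|^2D_\theta^{1/2}+CN^\gamma D_\theta^{3/4}.$$
The last term is negligible. In case (S), use $\eta=\ell^{-1}$ and $\|\theta\|^2\le CD_\theta^{1/2}$. In case (R), use $\eta=\ell^{-1/2}$ and
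$$\|\theta\|^2\le\|\theta\|_1^{1/2}\|\theta\|_3^{3/2}\le C(\eta D_\theta+\mathcal R)^{1/2},$$
which follows from (3.5). Both cases give the first inequality in (3.9).

**Chemical potential.** Let $\mathsf S=\nabla u+\nabla u^T$. Since $\Delta\partial_t^u\varphi=\partial_t^u\Delta\varphi+\operatorname{div}(\mathsf S\nabla\varphi)$,
$$\mu_t+\Delta^2\mu=-u\cdot\nabla\mu+\operatorname{div}(\mathsf S\nabla\varphi)+F''(\varphi)m-\partial_t^u\theta.\tag{3.11}$$
Test by $-m$ and insert the temperature equation:
$$\tfrac12A'+D_\mu\le\lambda\|m\|^2+\int\big(\mathsf S\nabla\varphi-\nabla K(\theta)\big)\cdot\nabla m+\int gm+\int m\,u\cdot\nabla\mu .$$
We have $\|\nabla K(\theta)\|^2\le CD_\theta$. By (2.3), (2.5) and (2.6),
$$\|\mathsf S\nabla\varphi\|^2\le CD_u^{3/4}\|\Delta\varphi\|\le C(D_u+D_\theta+A),$$
$$\Big|\int|\nabla\mu|^2m\Big|\le CAD_\mu^{1/2},\qquad \Big|\int m\,u\cdot\nabla\mu\Big|\le\|m\|_4\|u\|\|\nabla\mu\|_4\le CA^{3/8}D_\mu^{5/8}.$$
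Use (3.10) for $\int|\nabla u|^2m$ and (2.3) for $\|m\|^2$. Young's inequality gives
$$A'+D_\mu\le C(A^2+D_\theta+D_u+\ell U^2)+\mathcal R.\tag{3.12}$$

**Temperature.** We have $\partial_t^uw=e^{\sigma\varphi}(\Delta K(\theta)+g)-(1-\sigma)wm$. For $a\in\{2,q+2\}$, testing by $w^{a-1}$ produces the conduction term
$$-\int e^{a\sigma\varphi}\kappa(\theta)\big[(a-1)\theta^{a-2}|\nabla\theta|^2+a\sigma\theta^{a-1}\nabla\theta\cdot\nabla\varphi\big].$$
Add the two identities. Young's inequality and (2.5) yield
$$\Theta'+cD_\theta\le C\Big(1+\sigma\int k^2|\nabla\varphi|^2+(1-\sigma)\int\theta k|m|+\int kg\Big).\tag{3.13}$$
There are three cases for the coupling terms.

* If $q<1$ and (S) holds, then (2.5) and (3.4) give
$$\int k^2|\nabla\varphi|^2\le CD_\theta^{\frac{4q+3}{4q+4}}\Big(\eta D_\theta^{\frac1{4q+4}}+N^\gamma\Big)\le C\eta D_\theta+\mathcal R .$$
* If $q<1$ and (R) holds, then (3.5) gives
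$$\int\theta k|m|\le D_\mu^{1/2}\Big(\int\theta k^2\Big)^{1/2}\le C(\ell^{-1/2}D_\mu D_\theta)^{1/2}+\mathcal R .$$
* If $q\ge1$, then
$$\int\theta k|m|\le\|\theta k\|\|m\|\le CD_\theta^{\frac{2q+3}{4q+4}}(AD_\mu)^{1/4}\le CD_\theta^{5/8}D_\mu^{1/4}(A^2)^{1/8}.$$

Next,
$$\int k|\nabla\mu|^2\le\|k\|\|\nabla\mu\|_4^2\le CD_\theta^{\frac{2q+1}{4q+4}}D_\mu^{1/4}A^{3/4}.$$
For $q<1$ this is negligible. For $q=1$ it is $CD_\theta^{3/8}D_\mu^{1/4}(A^2)^{3/8}$. For $q>1$ we use (3.10) instead. We also use (3.10) for $\int k|\nabla u|^2$.

Thus, for every $\varepsilon>0$ and $N\ge N(\varepsilon)$,
$$\Theta'+cD_\theta\le\varepsilon D_\mu+C_\varepsilon\ell_qA^2+C\ell U^2+\mathcal R,\tag{3.14}$$
with $c$ independent of $\varepsilon$. If $q=0$, the alternative bound
$$\int k|\nabla u|^2\le\|k\|\|\nabla u\|_4^2\le CD_\theta^{1/4}D_u^{3/4}$$
gives the second inequality in (3.9).

Finally, add (3.12), $L$ times (3.14), and $L$ times the velocity inequality. Choose $L$ large enough to absorb $C(D_\theta+D_u)$ in (3.12). Then take $\varepsilon=1/(2L)$, and then $N_*$ large. This proves (3.7). ∎

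## 4. A bound in terms of the energy

**Proposition 3.** *The function $Y$ satisfies the bound (1.3). Moreover, $\sup_{[0,T)}Y$ and the integrals of $D$ over subintervals of length at most one are bounded in terms of an upper bound for $Y(0)$, independently of $T$.*

We will use the comparison principle
$$f'+af^2\le b\ \text{ on }[t_0,t]\quad\Longrightarrow\quad f(t)\le\sqrt{b/a}+\frac1{a(t-t_0)}\qquad(a,b>0).\tag{4.1}$$

### 4.1. The case $q>1$

Let $Z=Y+N_*$, so that $Z^2\le CD$. At each time apply (3.7) with $N=Z(t)$, and absorb $Z^{2-\varepsilon_0}$:
$$Z'+cD\le C_1(A+U)Z\log Z+C .$$
As in [2] we take a double logarithm, but we now subtract the thermal energy. By (2.1), the function $\Phi=\log\log Z-C_1\int\theta$ satisfies
$$\Phi'+\frac{cD}{Z\log Z}\le C+C_1\int\theta m .$$
By (3.1) and (2.3),
$$\Big|\int\theta m\Big|\le CZ^{\frac1{2q+2}+\frac14}D^{1/4}=\frac{CD}{Z\log Z}\cdot\frac{Z^{\frac54+\frac1{2q+2}}\log Z}{D^{3/4}} .$$
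Since $q>1$ and $Z^2\le CD$, the last factor tends to zero uniformly as $D\to\infty$. For bounded $D$ the whole expression is bounded. Hence $\Phi'+cZ/\log Z\le C$.

Put $V=e^\Phi$. By (2.2), $c\log Z\le V\le\log Z$. Therefore
$$V'\le C\log Z-cZ\le C-ce^V,$$
and so $(e^V)'+ce^{2V}\le C$. By (4.1), $e^V\le C(1+1/t)$. Thus $Z\le C(1+1/t)^C$.

### 4.2. The case $0\le q\le1$

**Lemma 4.** *There is $N_0$ with the following property. If $N\ge N_0$ and $Y\le N$ on $[t_1-N^{-1}\log N,\,t_1]\subset[0,T)$, then $Y(t_1)\le N/2$.*

*Proof.* Suppose that $Y(t_1)>N/2$. We shall choose a small $\delta\in(0,1]$, then a large $M\ge2$, and finally $N_0$. Constants $c,C$ are independent of all three.

**Step 1: the velocity is small.** Let $\omega=\ell^{2/5}$ if $q=0$, and $\omega=0$ otherwise. Put
$$\mathcal Y=Y+\omega\Theta+\ell^{9/8}U .$$
Combine (3.7)–(3.9) with these weights, using $A\le N$ and $U^2\le CD_u$. Apart from $CN^2$ and negligible terms, the right side contains $C\ell D_u$. If $q=0$ it also contains
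$$C\ell^{-1/10}D_\mu+C\ell^{2/5}D_u+C\ell^{3/8}D_\theta .$$
For large $N$ all these terms are absorbed, since $3/8<2/5$. We obtain
$$\mathcal Y'+c\big(D+\omega D_\theta+\ell^{9/8}D_u\big)\le CN^2 .$$
As $Y^2\le CD$, $\Theta^2\le CD_\theta$ and $U^2\le CD_u$, this implies $\mathcal Y'+c\ell^{-9/8}\mathcal Y^2\le CN^2$.

By (4.1), $\mathcal Y\le C\ell^{9/16}N$ on the second half of the interval. There $\ell U^2\le C\ell^{-1/8}N^2$, and (3.7) becomes
$$Y'+cD\le CA^2+C\ell^{-1/8}N^2.\tag{4.2}$$

**Step 2: a lower bound on a short interval.** Define
$$\tau=t_1-t+\frac1N,\qquad J=\Big\{t:\frac1N\le\tau\le\frac MN\Big\},\qquad y=\tau Y .$$
For large $N$, (4.2) holds on $J$ and $\tau\le1$ there.

The function $\tilde Y=Y+\ell^{-1/16}N$ satisfies $\tilde Y'\le C\tilde Y^2$ and $\tilde Y(t_1)>N/2$. Integrating backwards gives $1/\tilde Y\le C\tau$. Since $\ell^{-1/16}N\le M\ell^{-1/16}/\tau$, we get $Y\ge c/\tau$ for large $N$.

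It follows that $\ell^{-1/8}N^2\le CM^2\ell^{-1/8}D$, so this term can be absorbed in (4.2). Thus, on $J$,
$$y\ge c,\qquad Y'+c_2D\le C_2A^2,\qquad Y^2\le CD.\tag{4.3}$$

**Step 3: normalizing the phase.** Let $v=\varphi-\psi$, where
$$\psi=0\ \text{ in case (S)},\qquad \psi(t)=e^{\sqrt\tau\,\Delta}\varphi(t_1)\ \text{ in case (R)}.$$
Clearly $\|v\|_{H^1}+\|\psi\|_{H^1}\le C$. We claim that
$$
\int_{\{|v|>1\}}e^{|v|}\le C\tau^{1/2},\qquad e^{\|v\|_\infty}\le Cy^{1/2}\tau^{-\frac{1-q}4},\qquad \int_J\|\psi_t\|_\infty\,dt\le C\sqrt{\log M}.\tag{4.4}
$$
In case (S) this is immediate from $|\varphi|<1$ and $y\ge c$. Consider case (R), and put $n=\tau^{-1/4}$.

In the equation
$$\varphi_t=-\Delta^2\varphi+\Delta(F'(\varphi)-\theta)-u\cdot\nabla\varphi,$$
both $F'(\varphi)-\theta$ and $u\cdot\nabla\varphi$ are bounded in $L^1$. By (2.7), $\|P_n\varphi_t\|\le Cn^3$ at all times. Hence
$$\|\varphi(t)-\varphi(t_1)\|\le C(\tau n^3+n^{-1})\le C\tau^{1/4}.$$
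Also $\|\varphi(t_1)-\psi\|\le C\tau^{1/4}$, so $\|v\|\le C\tau^{1/4}$. Summing (2.8) in the exponential series gives $\int(e^{|v|}-1-|v|)\le C\|v\|^2$. This proves the first claim.

For the second, apply (2.7) with $n'=2n+\|\Delta v\|$:
$$\|v\|_\infty\le C\sqrt{\log(2+\tau^{1/4}\|\Delta v\|)},\qquad\text{so}\qquad e^{\|v\|_\infty}\le C(1+\tau^{1/4}\|\Delta v\|).$$
We have $\|\Delta\psi\|\le C\tau^{-1/4}$. By (2.6) and (3.1), $\|\Delta\varphi\|\le CY^{1/(2q+2)}$. Finally,
$$\tau^{1/4}Y^{\frac1{2q+2}}=y^{\frac1{2q+2}}\tau^{-\frac{1-q}{4(q+1)}}\le Cy^{1/2}\tau^{-\frac{1-q}4},$$
which proves the second claim.

For the third, substitute $h=\sqrt\tau$. The heat semigroup estimate and Cauchy–Schwarz give
$$\int_J\|\psi_t\|_\infty dt\le C\int_{\sqrt{1/N}}^{\sqrt{M/N}}h^{-1/2}\|\Delta e^{h\Delta/2}\varphi(t_1)\|\,dh\le C\sqrt{\log M}\,\|\nabla\varphi(t_1)\| .$$

**Step 4: a rescaled entropy.** Define
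$$\Lambda=\delta\tau^{-1/2},\qquad b=\Lambda e^{-v},\qquad \Sigma=\Lambda\int\log\Big(1+\frac\theta b\Big),\qquad \mathcal G=\int\frac{|\nabla\mu|^2}{\theta+b}.$$
For $x\ge0$ we have $\log(1+xe^v)\le ex+(v-1)_+$. So (2.2) and the first bound in (4.4) give
$$0\le\Sigma\le C,\qquad \int(b-3\Lambda)_+\le C.\tag{4.5}$$

The function $\Lambda\mapsto\Lambda\log(1+x/\Lambda)$ is nondecreasing, and $\Lambda'>0$. By (2.1),
$$\partial_t^u\log(\theta e^v)=\frac{\Delta K(\theta)+g}{\theta}-\partial_t^u\psi .$$
Consequently,
$$\Sigma'\ge\Lambda\int\frac{\Delta K(\theta)+g}{\theta+b}-\Lambda\int\frac{\theta}{\theta+b}\,(\psi_t+u\cdot\nabla\psi).$$
Since $\theta/(\theta+b)\le\min\{1,\log(1+\theta/b)\}$, the last term has modulus at most $C\|\psi_t\|_\infty+C\Lambda$.

For the conduction term, integrate by parts and complete the square:
$$
\int\frac{\Delta K(\theta)}{\theta+b}=\int\kappa(\theta)\frac{|\nabla\theta|^2-b\nabla\theta\cdot\nabla v}{(\theta+b)^2}\ge-\frac14\int\frac{\kappa(\theta)b^2}{(\theta+b)^2}|\nabla v|^2\ge-C(1+\|b\|_\infty^q).
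$$
By (4.4),
$$\Lambda(1+\|b\|_\infty^q)\le C\big(\delta\tau^{1/2}+\delta^{1+q}\tau^{\frac{1-q}4}\big)\frac{y^{1/2}}\tau .$$
The bracket is at most $2\delta^2$ for large $N$. Indeed $\tau\le M/N$, and its second term equals $\delta^2$ when $q=1$. Therefore
$$\Sigma'\ge\Lambda\mathcal G-C\delta^2\frac{y^{1/2}}\tau-C\|\psi_t\|_\infty.\tag{4.6}$$

**Step 5: either $Y$ decays or entropy is produced.** We show that, on $J$,
$$(y^{-1/2})'+\frac{C_3}\delta\Lambda\mathcal G\ge c_3\frac{y^{1/2}}\tau.\tag{4.7}$$
Note first that $(y^{-1/2})'\ge-\frac12y^{-3/2}\tau Y'$.

If $C_2A^2\le c_2D/2$, then (4.3) gives $Y'\le-cY^2$, and (4.7) follows.

Otherwise $D\le CA^2$, hence $Y\le CA$. Since $Y'\le CY^2$, we have $(y^{-1/2})'\ge-Cy^{1/2}/\tau$. Let $E=\{\theta+b>6\Lambda\}$. On $E$ we have $\theta+b\le2\theta+2(b-3\Lambda)_+$, so $\int_E(\theta+b)\le C$ by (4.5). Cauchy–Schwarz and (2.3) now give
$$A\le6\Lambda\mathcal G+\|\nabla\mu\|_\infty\int_E|\nabla\mu|\le6\Lambda\mathcal G+CA^{3/4}\mathcal G^{1/2}.$$
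It follows that
$$\Lambda\mathcal G\ge c\min\{A,\Lambda A^{1/2}\}\ge\frac c\tau\min\{y,\delta y^{1/2}\}\ge c\delta\frac{y^{1/2}}\tau .$$
This proves (4.7) with $C_3$ large and independent of $\delta$.

**Step 6: contradiction.** Combining (4.6) and (4.7),
$$\Big(y^{-1/2}+\frac{C_3}\delta\Sigma\Big)'\ge(c_3-C\delta)\frac{y^{1/2}}\tau-\frac C\delta\|\psi_t\|_\infty .$$
Fix $\delta$ so that $C\delta\le c_3/2$, and integrate over $J$. By (4.3)–(4.5),
$$c\log M\le\frac C\delta\big(1+\sqrt{\log M}\big).$$
This is false for large $M$. Fix such an $M$, and choose $N_0$ so that all the preceding steps apply. ∎

We finish with a doubling argument in the spirit of [10]. Suppose $Y(t)\ge N_0$, and put $N=\frac32Y(t)$. By Lemma 4, either $t<N^{-1}\log N$, or there is $t'\in[t-N^{-1}\log N,t]$ with $Y(t')>\frac32Y(t)$. In the second case repeat the argument at $t'$.

The process stops because $Y$ is bounded on $[0,t]$. Summing the lengths of the intervals gives
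$$t\le\sum_{j\ge1}\frac{\log\big((3/2)^jY(t)\big)}{(3/2)^jY(t)}\le C\,\frac{\log Y(t)}{Y(t)} .$$
This proves (1.3) for $Y$ when $q\le1$.

### 4.3. End of the proof of Proposition 3

Let $q\ge0$ and $N\ge\max\{N_*,2Y(0)\}$. As long as $Y\le N$, (3.7) gives $Y'\le C\ell N^2$. Hence $Y\le N$ for $t\le c/(\ell N)$. At later times we use (1.3). Once $Y$ is bounded, integration of (3.7) bounds $\int D$. ∎

## 5. Smooth solutions: proof of (a)

In this section constants may depend on the smooth data and on the length of the time interval.

### Local theory

Put $s=\log\theta+\varphi$, $z=(u,\varphi,s)$ and $W=(z,\nabla z,\nabla\Delta\varphi)$. The vector $W$ takes values in the open convex set $\mathcal O$ defined by the single condition $\varphi\in I$. With $\mathbb P$ the Leray projection, (1.1) is equivalent to
$$
\begin{aligned}
u_t-\Delta u&=-\mathbb P\operatorname{div}(u\otimes u+\nabla\varphi\otimes\nabla\varphi),\\
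\varphi_t+\Delta^2\varphi&=\Delta\big(F'(\varphi)-e^{s-\varphi}\big)-\operatorname{div}(\varphi u),\\
s_t-\operatorname{div}(\kappa\nabla s)&=-\operatorname{div}(\kappa\nabla\varphi)+G(W).
\end{aligned}
$$
Here $\kappa=\kappa(e^{s-\varphi})$, and $G=\kappa|\nabla(s-\varphi)|^2+e^{\varphi-s}g-u\cdot\nabla s$ is a smooth function on $\mathcal O$.

Suppose that $W$ stays in a compact subset of $\mathcal O$, and let $j\ge2$ be an integer. Moser's composition and commutator inequalities [13, Ch. 13, §3] give the following bounds.

* Smooth functions of $z$ are bounded in $H^j$ by $C(1+\|z\|_{H^j})$.
* $\|[\partial^\alpha,\kappa]\nabla s\|\le C(1+\|z\|_{H^j})$ for $|\alpha|\le j$.
* $\|G(W)\|_{H^{j-1}}+\|\kappa\nabla\varphi\|_{H^j}+\|\nabla\varphi\otimes\nabla\varphi\|_{H^j}\le C(1+\|z\|_{H^j}+\|\varphi\|_{H^{j+2}})$.

The $H^j$ energy estimates therefore read
$$
\begin{aligned}
\frac d{dt}\|\varphi\|_{H^j}^2+c\|\varphi\|_{H^{j+2}}^2&\le C(1+\|z\|_{H^j}^2),\\
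\frac d{dt}\|(u,s)\|_{H^j}^2&\le C(1+\|z\|_{H^j}^2+\|\varphi\|_{H^{j+2}}^2).
\end{aligned}\tag{5.1}
$$
Adding a large multiple of the first to the second gives a linear Gronwall inequality.

The same estimates hold for Fourier–Galerkin approximations while $W$ remains in a fixed compact neighbourhood of its initial range. For $j=9$ they bound $z_t$ in $H^5$, hence $W_t$ in $L^\infty$. So $W$ stays in that neighbourhood for a time independent of the approximation. All Sobolev norms are bounded on this interval, and compactness gives a local smooth solution.

For two smooth solutions, write each nonlinear difference as a smooth coefficient times the difference of the arguments. Then (5.1) holds for the difference with $j=0$ and without the terms $1$. The term containing $\nabla\Delta\varphi$ in $G$ is integrated by parts once. This proves uniqueness.

By (5.1), a solution also continues beyond a finite time $T$ whenever $W$ stays in a compact subset of $\mathcal O$ on $[0,T)$.

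### Verification of the continuation criterion

Let $T<\infty$ and $Q_T=(0,T)\times\mathbb T^2$. We use three facts from [12, Thm. III.10.1, Thm. IV.9.1, Lemma II.3.3]. In them $f$ is smooth on $[0,T)\times\mathbb T^2$, the coefficient $a$ is positive, and $a$, $1/a$ and the vector field $B$ are bounded.

* **(L1)** If $f$ is bounded and $f_t+B\cdot\nabla f-\operatorname{div}(a\nabla f)\in L^3(Q_T)$, then $f$ is uniformly Hölder continuous.
* **(L2)** If $a$ is uniformly continuous and $f_t+B\cdot\nabla f-a\Delta f\in L^p(Q_T)$, with $p\in\{3,6\}$, then $f\in W^{2,1}_p(Q_T)$.
* **(L3)** Functions in $W^{2,1}_3(Q_T)$ are bounded and have gradient in $L^{12}(Q_T)$. Functions in $W^{2,1}_6(Q_T)$ have bounded gradient.

**Velocity.** By Proposition 3, $Y\in L^\infty(0,T)$ and $D\in L^1(0,T)$. Hence $\varphi$ is bounded, $u,\nabla\varphi,\mu\in L^\infty H^1$, and $\theta,\nabla u\in L^4(Q_T)$. Moreover $\|m\|_3^3\le CA^{1/2}D_\mu$ and $\|\nabla\mu\|_6^6\le CA^2D_\mu$ are integrable in time.

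Thus $u_t-\Delta u=\mathbb P[(\mu+\theta)\nabla\varphi-u\cdot\nabla u]\in L^3(Q_T)$. By (L2) and (L3), $u\in W^{2,1}_3\cap L^\infty$ and $\nabla u\in L^{12}(Q_T)$. In particular $h:=|m|+g\in L^3(Q_T)$.

**Temperature.** Both $f=1+\theta$ and $f=1+1/\theta$ satisfy $\partial_t^uf-\operatorname{div}(\kappa(\theta)\nabla f)\le hf$. Hence, for $p\ge2$,
$$\frac d{dt}\int f^p+c\|\nabla f^{p/2}\|^2\le p\int hf^p .$$
For $p=2$, the Ladyzhenskaya and Gronwall inequalities give $f\in L^4(Q_T)$. For general $p$ we get
$$\|f\|_{L^{2p}(Q_T)}^p\le C\big(\|f(0)\|_\infty^p+p\|f\|_{L^{3p/2}(Q_T)}^p\big).$$
Moser iteration, with exponent ratio $4/3$, bounds $\theta$ and $1/\theta$.

By (L1), $\theta$ is uniformly Hölder continuous. Apply (L2) to
$$\partial_t^uK(\theta)-\kappa(\theta)\Delta K(\theta)=\kappa(\theta)(g-\theta m).\tag{5.2}$$
This gives $\partial_t^u\theta\in L^3(Q_T)$.

**Phase.** We use exponential integrability, as in the two-dimensional separation argument of [11]. The function $\beta(\xi)=F'(\xi)+\lambda\xi$ is nondecreasing. Testing the formula for $\mu$ by $|\beta(\varphi)|^{p-2}\beta(\varphi)$ gives
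$$\|\beta(\varphi)\|_p\le\|\mu+\theta+\lambda\varphi\|_p,\qquad 2\le p\le\infty,\tag{5.3}$$
where $p=\infty$ is obtained as a limit.

By (2.8), the right side is at most $C\sqrt p$. So $e^{a|\beta(\varphi)|}\in L^\infty L^1$ for every $a$. In both cases (R) and (S) we conclude that $F''(\varphi),\nabla^2\varphi\in L^\infty L^p$ for all $p<\infty$. In particular $\nabla\varphi$ is bounded.

The right side of (3.11) now belongs to $L^{5/2}(Q_T)$. For $i=0,1$,
$$\|\nabla^ie^{-t\Delta^2}\|_{L^{5/2}\to L^\infty}\le Ct^{-i/4-1/5}\in L^{5/3}(0,T).$$
Duhamel's formula therefore bounds $\mu$ and $\nabla\mu$. By (5.3) with $p=\infty$, $\varphi$ stays in a compact subset of $I$. Testing (3.11) by $\Delta^2\mu$ also gives $m\in L^\infty L^2\cap L^2H^2\subset L^6(Q_T)$.

**Conclusion.** The right sides of (5.2) and of the velocity equation now lie in $L^6(Q_T)$. By (L2) and (L3), $\nabla\theta$ and $\nabla u$ are bounded. So is $\nabla\Delta\varphi=F''(\varphi)\nabla\varphi-\nabla\mu-\nabla\theta$.

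Thus $W$ stays in a compact subset of $\mathcal O$, and the solution is global. This proves (a). Since $X\le CY$, it also proves (d) for smooth solutions. ∎

## 6. Rough data: proof of (b)–(d)

### Approximation and compactness

Replace the data by their images under $e^{\Delta/n}$. In case (R), mollify $F$. In case (S), keep $F$ unchanged. Regularize $\kappa$ by mollifying $\kappa/(1+\theta)^q$. The resulting coefficients $F_n,\kappa_n$ satisfy the assumptions uniformly in $n$.

The mean of $\varphi_0$ is unchanged, and the initial energies converge. For the potential term this follows from polynomial growth in case (R). In case (S) it follows from Jensen's inequality for $F+\lambda\xi^2/2$ and Fatou's lemma.

Let $(u_n,\varphi_n,\theta_n)$ be the global smooth solutions. Proposition 3 and (3.7) bound $\sup_JY_n+\int_JD_n$ on each $J=[t_0,T]$ with $t_0>0$. Under the hypotheses of (c),
$$\mu_n(0)=-e^{\Delta/n}(\Delta\varphi_0+\theta_0)+F_n'(\varphi_n(0))$$
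is bounded in $H^1$. Then $Y_n(0)$ is bounded, so we may take $t_0=0$, and $Y_n$ is bounded on $[0,\infty)$.

These bounds and (2.6) control all the spatial norms in (1.2). The time derivatives are bounded through the equations, because, uniformly in $n$,
$$u\cdot\nabla u,\ (\mu+\theta)\nabla\varphi,\ g,\ \theta u\in L^2L^2,\qquad u\cdot\nabla\varphi\in L^2H^1\cap L^\infty H^{-1},\qquad \theta m\in L^2L^{4/3}.$$
In case (R), the two additional bounds follow from
$$\nabla\Delta\varphi=F''(\varphi)\nabla\varphi-\nabla\mu-\nabla\theta,\qquad \mu_t=-\Delta\varphi_t+F''(\varphi)\varphi_t-\theta_t .$$

By the Aubin–Lions–Simon lemma [14] and a diagonal argument, a subsequence satisfies, on every such $J$,
$$u_n\to u\ \text{in }CL^2\cap L^2H^1,\qquad \varphi_n\to\varphi\ \text{in }CH^{3/2},\qquad \theta_n\to\theta\ \text{in }CH^{-1}\cap L^2L^2\text{ and a.e.}$$

The functions $F_n'(\varphi_n(t))$ are bounded in $L^2$, uniformly on $J$. By Fatou's lemma, $\varphi(t)\in I$ a.e. By Vitali's theorem, $F_n'(\varphi_n)\to F'(\varphi)$ in $L^2L^1$. Hence $\mu_n\to\mu$ in $L^2H^{-2}$, and by interpolation in $L^2H^2$.

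It follows that $g_n\to g$ and $\theta_nm_n\to\theta m$ in $L^1(J\times\mathbb T^2)$. Also $K_n(\theta_n)\to K(\theta)$ almost everywhere and weakly in $L^2H^1$. The remaining products converge in $L^1$. So the limit solves (1.1) and inherits (1.2), (1.3) and the bound in (c).

The energy passes to the limit at every $t>0$. In case (S), use $F\le C(1+|F'|)$ and Vitali's theorem. Thus $\mathcal E(t)$ equals the initial energy.

### Positivity and initial values

We combine energy conservation with a local entropy inequality, as is customary for heat-conducting fluids [15]. For the approximations, omitting the index $n$, let
$$\Pi=\int\Big(\kappa|\nabla\log\theta|^2+\frac g\theta\Big).$$
By (2.1), $\Pi=\frac d{dt}\int\log\theta$. By (2.2) and Jensen's inequality, $\int_0^\infty\Pi\le C$, where $C$ may now depend on $\int\log\theta_0$.

We have $\|\nabla\mu\|_1\le C\Pi^{1/2}$. Hence $\|u_t\|_{H^{-3}}+\|\varphi_t\|_{H^{-3}}\le C(1+\Pi^{1/2})$. In the limit this gives $u(t)\rightharpoonup u_0$ in $L^2$ and $\varphi(t)\rightharpoonup\varphi_0$ in $H^1$ as $t\downarrow0$. Energy conservation and lower semicontinuity imply
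$$\limsup_{t\downarrow0}\int\theta(t)\le\int\theta_0.\tag{6.1}$$

Let $\zeta=\zeta(x)>0$ be smooth, and put $\alpha=1/\max\{2,q\}$. For the approximations, (2.1) gives, with $s=\log\theta+\varphi$,
$$\frac d{dt}\int\zeta s\ge-C_\zeta\Big(\int\kappa(\theta)+\|\nabla s\|\Big)\ge-C_\zeta(1+\Pi)^{1-\alpha}.$$
Here $\int\kappa(\theta)$ is bounded if $q\le1$. If $q>1$, we used (2.4) with $a=q/2$ and $p=q$.

Integrate in time and let $n\to\infty$. At time zero use Jensen's inequality. At time $t$ use that the concave functional $\theta\mapsto\int\zeta\log\theta$ is weakly upper semicontinuous on nonnegative functions in $L^2$. We obtain
$$\int\zeta\big(\log\theta(t)+\varphi(t)\big)\ge\int\zeta(\log\theta_0+\varphi_0)-C_\zeta(t+t^\alpha).\tag{6.2}$$
In particular $\theta(t)>0$ a.e. for every $t>0$.

Finally, set
$$H(\theta|\zeta)=\int\Big(\theta-\zeta-\zeta\log\frac\theta\zeta\Big)\ge\|\sqrt\theta-\sqrt\zeta\|^2 .$$
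By (6.1) and (6.2), $\limsup_{t\downarrow0}H(\theta(t)|\zeta)\le H(\theta_0|\zeta)$. The right side can be made arbitrarily small: take $\zeta$ to be a mollification of $\theta_0$ truncated above and below. Hence $\sqrt{\theta(t)}\to\sqrt{\theta_0}$ in $L^2$, and so $\theta(t)\to\theta_0$ in $L^1$.

Energy conservation then forces $\|u(t)\|\to\|u_0\|$ and $\|\nabla\varphi(t)\|\to\|\nabla\varphi_0\|$. The weak convergences of $u(t)$ and $\varphi(t)$ are therefore strong. This completes the proof of the theorem. ∎
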